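\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\la{\lambda}

\title{Teichm\"uller expansions and the Fargues-Fontaine ring $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be the ring of holomorphic functions of the variable $p$ attached to a perfectoid field $F$ of characteristic $p$. Fargues and Fontaine asked whether every element of $B$ is the sum of a two-sided series $\sum [x_n]p^n$, whether such an expansion is unique, and whether these series are stable under sums and products. We show that uniqueness fails for every $F$, and that the other questions have negative answers whenever $F$ is not spherically complete. We also find the sharp growth condition which forces existence and uniqueness, and we prove that over a large enough field every element has an expansion. We conclude with an explicit counterexample over the tilt of $\C_p$ and with the case of the eigenspaces of Frobenius.
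\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of the Fargues-Fontaine curve treats Witt vectors as functions of the variable $p$. Given a perfectoid field $F$ of characteristic $p$, one starts from the ring $B^b$ of series $\sum_{n \gg -\infty}[x_n]p^n$ with bounded coefficients $x_n \in F$ and completes it for the Gauss norms. The result is a Fr\'echet algebra $B$, whose counterpart in equal characteristic is the ring of Laurent series converging on the punctured open unit disk. Every series
\[ \sum_{n \in \Z} [x_n]p^n \]
whose terms tend to zero has a sum in $B$. Fargues and Fontaine left open whether all elements of $B$ arise in this way, whether the sum determines the coefficients, and whether the sum and the product of two such series are again of this form (cf. Chapter 1 of \cite{FF}). The questions of existence and uniqueness are also recorded in Lurie's course \cite{Lur}.

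The best positive result that we know of goes back to Fontaine's Witt covectors and bivectors \cite{Fon}. It says that the series with integral coefficients and $\liminf_{k \to \infty} p^{-k}v(x_{-k}) > 0$ form a group which embeds in $B$ (cf. Chapter 1 of \cite{FF}). This covers the eigenspace $B^{\varphi = p}$, but not $B^{\varphi = p^2}$. For general elements one uses substitutes for the coefficients, such as the partial valuations and the semiunit presentations of Kedlaya \cite{Ked1}, or Newton polygons defined by a Legendre transform \cite{FF}.

In this paper we answer the three questions in the negative (cf. Theorem \ref{thm:main}). For every $F$ and every pseudo-uniformizer $\varpi$, the element $\sum_{k \ge 0}[\varpi^{k^2}]p^{-k}$ has uncountably many expansions. If $F$ is not spherically complete, for instance if $F = \C_p^\flat$, there is a series $g$ such that $(1+p)g$ has no expansion. The hypothesis on $F$ cannot be dropped: if $F$ is algebraically closed and spherically complete, with value group $\R$ and uncountable residue field, then every element of $B$ has an expansion. The same statements hold for the rings $B_I$ of functions on annuli.

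All of this comes from the carry in the addition of Witt vectors. If one coefficient is changed by a relative amount $u$, the next one changes by an amount of the order of $u^{1/p}$. A perturbation which is very small in $B$, but is located far to the left, can therefore move the constant coefficient by a definite amount. Whether this happens is governed by the series $S(f) = \sum_{n \le 0} p^n \nu_n(f)$, where the $\nu_n$ are the partial valuations.

We now go through the contents. Section 1 recalls the partial valuations and the formula for the carry. In section 2 we introduce approximate expansions, and we prove that $f$ has exactly one expansion if $S(f)$ diverges (cf. Theorem \ref{thm:divergent}). This extends the result on bivectors. Section 3 deals with the elements whose partial valuations are eventually strictly monotone, which we call regular. For these the linearized problem is given by an infinite Moore matrix with orthogonal rows, and Newton's method applies. We deduce that, when $S(f)$ converges, an expansion is never unique and always exists over a spherically complete field (cf. Theorem \ref{thm:regular}). In section 4 we force the constant coefficient of $(1+p)g$ into a prescribed chain of balls, and so obtain elements without expansion. Section 5 proves existence over large fields by a compactness argument.

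The last section assembles the main theorem. It then gives an explicit element without expansion over $\C_p^\flat$, shows that the condition $S(f) = \infty$ is sharp, and treats the eigenspaces of Frobenius. Two classical extension theorems are recalled in the appendix.

We work with the coefficient field $\Q_p$ and do not treat ramified Witt vectors. We also do not decide whether the non-regular elements have expansions over smaller spherically complete fields, such as $\overline{\F}_p((t^\Q))$.

\begin{notation} \label{notation}
The following conventions hold throughout.
\begin{itemize}
\item $F$ is a perfect field of characteristic $p$, complete for a non-trivial valuation $v: F \to \R \cup \{\infty\}$. Its valuation ring is $\cO_F$, and $\varpi \in F$ satisfies $0 < v(\varpi) < \infty$.
\item $\Gamma = v(F^\times)$. This group is $p$-divisible, hence dense in $\R$.
\item For every $n \in \Z$ the map $x \mapsto x^{p^n}$ is an automorphism of $F$.
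\item For $c \in F$ and $r \in \R$ we write $D(c,r) = \{ y \in F \mid v(y-c) \ge r \}$ and $D^\circ(c,r) = \{ y \in F \mid v(y-c) > r \}$. We call $D(c,r)$ a \emph{ball of level $r$}.
\item $F$ is \emph{spherically complete} if every chain of balls has a common point.
\item $I$ is a non-empty interval of $(0,\infty)$, possibly reduced to a point.
\item A family indexed by a subset of $\Z$ is extended by zero when needed.
\end{itemize}
\end{notation}

\section{Partial valuations and Teichm\"uller series}

Let $B^b = W(\cO_F)[\frac{1}{p}, \frac{1}{[\varpi]}]$. Each $f \in B^b$ can be written uniquely as $\sum_{n \gg -\infty} [d_n(f)]p^n$, with a bounded family of \emph{digits} $d_n(f) \in F$.

\begin{defn}
For $f \in B^b$, $r > 0$ and $n \in \Z$, the \emph{Gauss valuations} and the \emph{partial valuations} of $f$ are
\[ v_r(f) = \inf_{m \in \Z} \big( v(d_m(f)) + mr \big), \qquad \nu_n(f) = \min_{m \le n} v(d_m(f)). \]
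The ring $B_I$ is the completion of $B^b$ for the $v_r$ with $r \in I$, and $B = B_{(0,\infty)}$.
\end{defn}

These are the Fr\'echet algebras of Chapter 1 of \cite{FF}, written in additive notation.

\begin{defn}
A family $x = (x_n) \in F^\Z$ is \emph{convergent} if $v(x_n) + nr \to \infty$ as $|n| \to \infty$, for all $r \in I$. In this case
\[ T(x) = \sum_{n \in \Z} [x_n]p^n \in B_I \]
is called a \emph{Teichm\"uller series}. An \emph{expansion} of $f \in B_I$ is a convergent family $x$ with $T(x) = f$.
\end{defn}

The partial valuations pass to the completion (cf. section 2 of \cite{Ked1}). We recall the argument.

\begin{prop} \label{prop:partial}
Each $\nu_n$ extends to a continuous map $B_I \to \R \cup \{\infty\}$, and the following hold for $f, g \in B_I$.
\begin{enumerate}
\item $\nu_n(f \pm g) \ge \min(\nu_n(f), \nu_n(g))$, with equality if $\nu_n(f) \ne \nu_n(g)$. Moreover $\nu_n(f) \ge \nu_{n+1}(f)$ and $\nu_n([z]p^k f) = v(z) + \nu_{n-k}(f)$.
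\item For $r \in I$ we have $v_r(f) = \inf_n (\nu_n(f) + nr)$, and $\nu_n(f) + nr \to \infty$ as $|n| \to \infty$. In particular $f = 0$ if all the $\nu_n(f)$ are infinite.
\item If $x$ is convergent, then $\nu_n(T(x)) = \min_{m \le n} v(x_m)$.
\end{enumerate}
\end{prop}
\begin{proof}
For $f \in B^b$ and $z \in F$, the inequality $\nu_n(f) \ge v(z)$ says that $f$ lies in the subgroup $[z]W(\cO_F)[\frac{1}{p}] + p^{n+1}W(F)$ of $W(F)[\frac1p]$. This gives (1) on $B^b$, where (2) is clear. Since $\nu_n \ge v_r - nr$, the group semi-norm $p^{-\nu_n}$ extends by continuity, and (1) persists. Given $f \in B_I$ and $C \in \R$, choose $b \in B^b$ with $v_r(f-b) \ge C$. Then
\[ \min(\nu_n(f) + nr, C) = \min(\nu_n(b) + nr, C) \]
for all $n$, and $\min(v_r(f), C) = \min(v_r(b), C)$. This proves (2). Finally, (3) holds for the partial sums of $T(x)$ and passes to the limit.
\end{proof}

\begin{rmk}
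An expansion of $f$ satisfies $v(x_n) \ge \nu_n(f)$. So the expansions in $B_I$ of an element of $B$ converge in $B$, and they do not depend on $I$.
\end{rmk}

The next lemma describes the carry. Estimates of this kind are standard, see for instance \cite{Ked2}.

\begin{lemma} \label{lemma:carry}
Let $x, y \in F$ and $k \ge 0$.
\begin{enumerate}
\item There is a polynomial $P_k \in X + X^2\F_p[X]$ such that $d_k([x(1+u)] - [x]) = x P_k(u)^{p^{-k}}$ for all $x \in F$ and $u \in \cO_F$.
\item If $v(x), v(y) \ge a$ and $v(x-y) \ge a + \eta$ with $\eta \ge 0$, then
\[ \nu_k([x] - [y]) \ge a + p^{-k}\eta. \]
Equality holds if $v(x) = a$, $v(x-y) = a + \eta$ and $\eta > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Witt components $P_i \in \Z[X]$ of $[1+X] - 1 \in W(\Z[X])$ vanish at $X = 0$ and satisfy
\[ \sum_{i=0}^k p^i P_i^{p^{k-i}} = (1+X)^{p^k} - 1. \]
Comparing the coefficients of $X$ gives $P_k'(0) = 1$. Over a perfect ring the $k$-th Witt component is the $p^k$-th power of the $k$-th digit, so (1) follows by reduction modulo $p$.

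For (2) we may suppose that $x \ne 0$ and $y = x(1+u)$ with $u \in \cO_F$. By (1), the $i$-th digit of $[y] - [x]$ has valuation at least
\[ (1 - p^{-i})v(x) + p^{-i}v(x-y), \]
with equality if $v(u) > 0$. Now take the minimum over $0 \le i \le k$.
\end{proof}

We will also use the congruence $[x+y] \equiv [x] + [y] \pmod{pW(F)}$, which gives $\nu_0([x]-[y]) = v(x-y)$.

\section{Approximate expansions}

Every element of $B_I$ has expansions up to any finite order. In this section we measure how far they are from being unique.

\begin{defn} \label{defn:gauge}
A \emph{gauge} for $f \in B_I$ is a non-increasing sequence of real numbers $(a_n)_{n \in \Z}$ such that $a_n \le \nu_n(f)$ and $a_n + nr \to \infty$ as $|n| \to \infty$, for all $r \in I$. Given a gauge and $N \ge 0$, an \emph{$N$-approximation} of $f$ is a family $x = (x_n)_{|n| \le N}$ such that
\[ v(x_n) \ge a_n, \qquad \nu_N(f - T(x)) \ge a_{-N-1}. \]
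\end{defn}

\begin{exa}
The sequence $\min(\nu_n(f), p^{-n})$ is always a gauge. If all the $\nu_n(f)$ are finite, they form a gauge.
\end{exa}

\begin{notation}
For $n \ge -N$ we put
\begin{equation} \label{eq:e}
e_{N,n} = a_n + p^{-n} \sum_{i=-N}^n p^i (a_{i-1} - a_i).
\end{equation}
This is non-decreasing in $N$, and $e_{N,-N} = a_{-N-1}$. For $-N \le j \le n$, substitution gives
\begin{equation} \label{eq:propagation}
a_j + p^{j-n}(e_{N,j} - a_j) = e_{N,n} + \sum_{i=j+1}^{n} (1 - p^{i-n})(a_{i-1} - a_i) \ge e_{N,n}.
\end{equation}
The sum vanishes for $j = n-1$. Hence $e_{N,n}$ is non-increasing in $n$, and $a_{n-1} \le e_{N,n} \le a_{-N-1}$.
\end{notation}

\begin{prop} \label{prop:approx}
Fix $f \in B_I$ and a gauge for $f$.
\begin{enumerate}
\item For every $N$ there is an $N$-approximation of $f$.
\item For $N' \ge N$, the restriction of an $N'$-approximation to $[-N,N]$ is an $N$-approximation.
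\item A family $x \in F^\Z$ is an expansion of $f$ if and only if its restriction to $[-N,N]$ is an $N$-approximation for every $N$.
\item Two $N$-approximations $x$, $y$ satisfy $v(x_n - y_n) \ge e_{N,n}$ for $|n| \le N$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $b \in B^b$ with $\nu_N(f - b) \ge a_{-N-1}$. Then $\nu_n(b) \ge a_n$ for $-N-1 \le n \le N$, so the digits $(d_n(b))_{|n| \le N}$ form an $N$-approximation. This proves (1).

Any family $x$ with $v(x_n) \ge a_n$ for all $n$ is convergent and satisfies
\[ \nu_N\big(T(x) - T(x|_{[-N,N]})\big) \ge a_{-N-1}. \]
This gives (2). Together with Proposition \ref{prop:partial} (3) it also gives the direct implication of (3). Conversely, if all the restrictions of $x$ are approximations, then $\nu_n(f - T(x)) \ge a_{-N-1}$ for all $N \ge |n|$. Since $a_{-N-1} \to \infty$, we get $f = T(x)$.

We prove (4) by induction on $n \ge -N$. Put $h_j = ([x_j] - [y_j])p^j$, so that
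\[ \nu_n\Big(\sum_{|j| \le N} h_j\Big) \ge a_{-N-1} \ge e_{N,n}. \]
For $j > n$ we have $\nu_n(h_j) = \infty$. For $j < n$ we have $\nu_n(h_j) \ge e_{N,n}$, by the inductive hypothesis, Lemma \ref{lemma:carry} and (\ref{eq:propagation}). Therefore $v(x_n - y_n) = \nu_n(h_n) \ge e_{N,n}$.
\end{proof}

\begin{defn}
For $f \in B_I$ we put
\[ S(f) = \sum_{n \le 0} p^n \nu_n(f) \in \R \cup \{\infty\}. \]
\end{defn}

The sum makes sense because only finitely many terms are negative. It is linked with (\ref{eq:e}) by summation by parts:
\begin{equation} \label{eq:abel}
\sum_{i=-N}^n p^i(a_{i-1} - a_i) = p^{-N}a_{-N-1} + (p-1)\sum_{i=-N}^{n-1} p^i a_i - p^n a_n.
\end{equation}

\begin{thm} \label{thm:divergent}
If $S(f) = \infty$, then $f$ has exactly one expansion.
\end{thm}
\begin{proof}
We use the gauge $a_n = \min(\nu_n(f), p^{-n})$. The series $\sum_{n \le 0} p^n a_n$ still diverges, so (\ref{eq:abel}) shows that $e_{N,n} \to \infty$ as $N \to \infty$, for every $n$. Uniqueness follows from parts (3) and (4) of Proposition \ref{prop:approx}.

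Choose an $N$-approximation $x^{(N)}$ for each $N$. By parts (2) and (4), each sequence $(x_n^{(N)})_N$ is Cauchy. Let $x_n$ be its limit. By Lemma \ref{lemma:carry} the $N$-approximations form a closed subset of $F^{2N+1}$. Hence all the restrictions of $x$ are approximations, and $x$ is an expansion of $f$.
\end{proof}

It follows that only the left half of an expansion has to be constructed.

\begin{cor} \label{cor:half}
Let $x = (x_n)_{n \le 0}$ be convergent, and suppose that $\nu_0(f - T(x)) = \infty$. Then $f$ has an expansion which agrees with $x$ for $n \le 0$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:divergent} the element $f - T(x)$ has an expansion. By Proposition \ref{prop:partial} (3) this expansion is supported in $n \ge 1$.
\end{proof}

\section{Regular elements}

We turn to the case $S(f) < \infty$, for the elements whose partial valuations prescribe the valuation of every digit far enough to the left.

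\begin{defn}
An element $f \in B_I$ is \emph{regular} if $\infty > \nu_{n-1}(f) > \nu_n(f)$ for all $n \ll 0$. It is \emph{normalized} if this holds for all $n \le 0$.
\end{defn}

A regular element becomes normalized after multiplication by a power of $p$. This shifts its expansions and does not affect the finiteness of $S(f)$.

\begin{notation} \label{notation:regular}
In this section $f$ is normalized, $S(f) < \infty$, and $a_n = \nu_n(f)$. Unless otherwise stated, the indices $m$ and $n$ are $\le 0$.
\begin{itemize}
\item We put $\sigma_n = \sum_{i \le n} p^i(a_{i-1} - a_i)$, which is positive and, by (\ref{eq:abel}), finite. We put $E_n = a_n + p^{-n}\sigma_n = \lim_N e_{N,n}$.
\item For $\la \ge 1$ and $\delta \ge 0$ we put
\[ \mu_m(\la,\delta) = \min_{n \le m} (p^m a_n + \la\sigma_n + \delta). \]
We denote by $M(\la,\delta)$ the group of those $h \in B_I$ such that $p^m\nu_m(h) \ge \mu_m(\la,\delta)$ for all $m \le 0$.
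\item $\cX$ is the set of families $x = (x_n)_{n \le 0}$ with $v(x_n) = a_n$. They are convergent.
\item For $x \in \cX$ and a bounded family $w = (w_n)_{n \le 0}$ in $F$ we put
\[ (x * w)_n = x_n(1 + w_n^{p^{-n}}), \qquad L_m(x,w) = \sum_{n \le m} x_n^{p^m} w_n. \]
\end{itemize}
\end{notation}

\begin{lemma} \label{lemma:pivot}
Let $j \ge 1$ be the least integer with $p^j > \la$. The minimum defining $\mu_m(\la,\delta)$ is attained at $n = m-j$ and at no smaller $n$. Moreover
\[ \mu_m(1,0) = p^mE_m, \qquad p\,\mu_{m-1}(\la,\delta) \ge \mu_m(2\la, 2\delta). \]
\end{lemma}
\begin{proof}
Put $\phi(n) = p^m a_n + \la\sigma_n + \delta$. Then
\[ \phi(n) - \phi(n-1) = (\la p^n - p^m)(a_{n-1} - a_n), \]
which is negative exactly for $n \le m - j$. For $\la = 1$ and $\delta = 0$ the minimum is $\phi(m-1) = \phi(m) = p^mE_m$. The last inequality holds because $p(\la\sigma_n + \delta) \ge 2(\la\sigma_n + \delta)$.
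\end{proof}

The linear forms $L_m(x,\cdot)$ describe the variation of $T$ to first order.

\begin{lemma} \label{lemma:linearization}
Let $x \in \cX$, and suppose that $v(w_n) \ge \la\sigma_n + \delta$ for all $n$. Then $x * w \in \cX$ and $T(x*w) - T(x) \in M(\la,\delta)$. Moreover, for all $m$,
\[ p^m \nu_m\big( T(x*w) - T(x) - [L_m(x,w)^{p^{-m}}]p^m \big) \ge \mu_m(2\la,2\delta). \]
\end{lemma}
\begin{proof}
Put $\omega_n = \la\sigma_n + \delta$. Since $\omega_n > 0$ we have $x * w \in \cX$. Let $h_n = ([(x*w)_n] - [x_n])p^n$. Then $\nu_m(h_n) = \infty$ for $m < n$, and Lemma \ref{lemma:carry} gives
\begin{equation} \label{eq:hn}
\nu_m(h_n) \ge a_n + p^{-m}\omega_n, \qquad m \ge n.
\end{equation}
Hence $T(x*w) - T(x) = \sum_n h_n$ lies in $M(\la,\delta)$.

Now fix $m$, put $s = p^{-m}\mu_m(2\la,2\delta)$, and write $g \equiv g'$ when $\nu_m(g - g') \ge s$. The map $\tau(z) = [z^{p^{-m}}]p^m$ is additive up to $\equiv$, and $\tau(z) \equiv 0$ if $v(z) \ge p^m s$. For $n > m$ we have $h_n \equiv 0$. For $n \le m$ we have
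\[ \nu_{m-1}(h_n) \ge a_n + p^{1-m}\omega_n \ge s \]
by (\ref{eq:hn}), the left side being infinite if $n = m$. By Lemma \ref{lemma:carry} (1) it follows that
\[ h_n \equiv [d_m(h_n)]p^m = \tau\big(x_n^{p^m}P_{m-n}(w_n)\big) \equiv \tau(x_n^{p^m}w_n). \]
The last congruence holds because $v(x_n^{p^m}w_n^2) \ge p^ma_n + 2\omega_n \ge p^ms$. Finally we add these congruences. The tail of $\sum h_n$ over the indices with $a_n \ge s$ is $\equiv 0$, and so is the image under $\tau$ of the corresponding tail of $L_m(x,w)$. Only finitely many terms remain, so $\sum h_n \equiv \tau(L_m(x,w))$.
\end{proof}

The linearized equations can be solved even if the value of $w_0$ is prescribed.

\begin{lemma} \label{lemma:linear}
Let $x \in \cX$ and $\epsilon > 0$. Let $c \in F$ and $G_m \in F$, for $m \le 0$, satisfy $v(c) \ge \la\sigma_0 + \delta$ and $v(G_m) \ge \mu_m(\la,\delta)$. Then there is a family $w$ such that, for all $m$ and $n$,
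\[ w_0 = c, \qquad L_m(x,w) = G_m, \qquad v(w_n) \ge \la\sigma_n + \delta - \epsilon. \]
If $F$ is spherically complete, the same holds with $\epsilon = 0$.
\end{lemma}
\begin{proof}
Write $\omega_n = \la\sigma_n + \delta$, which is a bounded sequence, and $\mu_m = \mu_m(\la,\delta)$. Let $V$ be the space of families $u = (u_n)_{n \le 0}$ in $F$ which tend to zero, with the valuation $v_V(u) = \min_n (v(u_n) + \omega_n)$. The unit vectors $b_n$ span a dense subspace, and $v_V(b_n) = \omega_n$. The vectors $\ell_m = \sum_{n \le m} x_n^{p^m}b_n$ satisfy $v_V(\ell_m) = \mu_m$.

We claim that $b_0$ and the $\ell_m$ are orthogonal. Consider a non-trivial finite combination $u = \beta b_0 + \sum \beta_m\ell_m$, and let $\gamma$ be the least of the numbers $v(\beta) + \omega_0$ and $v(\beta_m) + \mu_m$. We must show that $v_V(u) = \gamma$. This is clear if $v(\beta_m) + \mu_m > \gamma$ for all $m$. Otherwise let $m$ be the least index with $v(\beta_m) + \mu_m = \gamma$, and put $n = m - j < 0$, with $j$ as in Lemma \ref{lemma:pivot}. Then
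\[ u_n = \sum_{i=n}^{0} \beta_i x_n^{p^i}. \]
The number $v(\beta_i) + p^i a_n + \omega_n$ equals $\gamma$ for $i = m$. It exceeds $\gamma$ for $i < m$, by the choice of $m$. It also exceeds $\gamma$ for $i > m$, because then $n < i - j$ and so $p^ia_n + \omega_n > \mu_i$. Hence $v(u_n) + \omega_n = \gamma$, which proves the claim.

Therefore $\psi(b_0) = c$ and $\psi(\ell_m) = G_m$ define a linear form on the span of these vectors, with $v(\psi(u)) \ge v_V(u)$. By Proposition \ref{prop:HB} it extends to $V$ with $v(\psi(u)) \ge v_V(u) - \epsilon$. Put $w_n = \psi(b_n)$. By continuity $L_m(x,w) = \psi(\ell_m)$, so $w$ has the required properties.
\end{proof}

The two lemmas combine into one step of Newton's method.

\begin{lemma} \label{lemma:step}
Suppose that $\delta > 0$ or that $F$ is spherically complete. Let $x \in \cX$ satisfy $f - T(x) \in M(\la,\delta)$, and let $v(c) \ge \la\sigma_0 + \delta$. Then there is a family $w$ with $w_0 = c$ and $v(w_n) \ge \la\sigma_n$ such that $f - T(x*w) \in M(2\la,\delta)$.
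\end{lemma}
\begin{proof}
Put $h = f - T(x)$ and $s_m = p^{1-m}\mu_{m-1}(\la,\delta)$. Then $\nu_{m-1}(h) \ge s_m$, and $p^ms_m \ge \mu_m(2\la,2\delta)$ by Lemma \ref{lemma:pivot}. For each $m$ choose $g_m \in B^b$ with $\nu_m(h - g_m) \ge s_m$, and put $G_m = d_m(g_m)^{p^m}$. We have $\nu_{m-1}(g_m) \ge s_m$ and $p^m\nu_m(g_m) \ge \mu_m(\la,\delta)$. Hence
\[ v(G_m) \ge \mu_m(\la,\delta), \qquad p^m\nu_m\big(h - [G_m^{p^{-m}}]p^m\big) \ge p^ms_m \ge \mu_m(2\la,\delta). \]
Let $w$ be given by Lemma \ref{lemma:linear} with $\epsilon = \delta/2$. Lemma \ref{lemma:linearization}, applied to the pair $(\la,\delta/2)$, gives
\[ p^m\nu_m\big(T(x*w) - T(x) - [G_m^{p^{-m}}]p^m\big) \ge \mu_m(2\la,\delta). \]
The lemma follows by subtraction.
\end{proof}

\begin{prop} \label{prop:newton}
Suppose that $\delta > 0$ or that $F$ is spherically complete. Let $x \in \cX$ satisfy $f - T(x) \in M(1,\delta)$, and let $v(c) \ge \sigma_0 + \delta$. Then $f$ has an expansion $y$ with $y_0 = x_0(1+c)$.
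\end{prop}
\begin{proof}
Start from $x^{(0)} = x$ and apply Lemma \ref{lemma:step} repeatedly, first with the given $c$ and afterwards with $c = 0$. We obtain $x^{(i+1)} = x^{(i)} * w^{(i)} \in \cX$ with
\[ f - T(x^{(i)}) \in M(2^i,\delta), \qquad v(w_n^{(i)}) \ge 2^i\sigma_n. \]
Since $\sigma_n > 0$, the $x^{(i)}$ converge coordinatewise to some $y \in \cX$, and $y_0 = x_0(1+c)$. For each $i$ we can write $y = x^{(i)} * w$ with $v(w_n) \ge 2^i\sigma_n$. So $f - T(y) \in M(2^i,0)$ by Lemma \ref{lemma:linearization}, and
\[ \nu_0(f - T(y)) \ge \min_{n \le 0}(a_n + 2^i\sigma_n). \]
The right side tends to infinity with $i$, because $a_n \to \infty$ as $n \to -\infty$ and each $\sigma_n$ is positive. We conclude by Corollary \ref{cor:half}.
\end{proof}

\begin{thm} \label{thm:regular}
Let $f \in B_I$ be normalized, with $S(f) < \infty$.
\begin{enumerate}
\item If $x$ is an expansion of $f$, then
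\[ D^\circ(x_0,E_0) \subset \{ y_0 \mid y \text{ is an expansion of } f \} \subset D(x_0,E_0). \]
In particular $f$ has uncountably many expansions.
\item If $F$ is spherically complete, then $f$ has an expansion.
\end{enumerate}
\end{thm}
\begin{proof}
The second inclusion in (1) follows from Proposition \ref{prop:approx}. For the first, let $x'$ be the restriction of $x$ to $n \le 0$. By Proposition \ref{prop:partial} (3) we have $x' \in \cX$ and $\nu_0(f - T(x')) = \infty$. So $f - T(x') \in M(1,\delta)$ for every $\delta$. A point of $D^\circ(x_0,E_0)$ has the form $x_0(1+c)$ with $v(c) \ge \sigma_0 + \delta$ for some $\delta > 0$, and Proposition \ref{prop:newton} applies.

For (2), choose $N$-approximations $x^{(N)}$ for the gauge $(\nu_n(f))_{n \in \Z}$. Let $-N \le n \le 0$. Since $a_{-N-1} > a_n$, we have $\nu_n(T(x^{(N)})) = a_n$, and therefore $v(x_n^{(N)}) = a_n$. For fixed $n$ the balls $D(x_n^{(N)}, e_{N,n})$ form a chain, by Proposition \ref{prop:approx}. Let $x_n$ be a common point. Then $x = (x_n)_{n \le 0}$ lies in $\cX$, because $e_{N,n} > a_n$. Write
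\begin{align*}
f - T(x) = {} & \big(f - T(x^{(N)})\big) + \sum_{n=1}^N [x_n^{(N)}]p^n \\
& + \sum_{n=-N}^0 ([x_n^{(N)}] - [x_n])p^n - \sum_{n < -N}[x_n]p^n.
\end{align*}
For $-N \le m \le 0$, each of the four terms satisfies $\nu_m \ge e_{N,m}$. For the third one this follows from Lemma \ref{lemma:carry} and (\ref{eq:propagation}), and for the others from $a_{-N-1} \ge e_{N,m}$. Letting $N \to \infty$ we get $\nu_m(f - T(x)) \ge E_m$ for all $m \le 0$. By Lemma \ref{lemma:pivot} this means that $f - T(x) \in M(1,0)$. Now apply Proposition \ref{prop:newton} with $\delta = 0$ and $c = 0$.
\end{proof}

\section{Elements without expansion}

The last proof picked a point in a chain of balls. We now show that this cannot be avoided. The first step is to compute exactly how a perturbation on the left moves the constant digit.

\begin{lemma} \label{lemma:hit}
Let $N \ge 0$, and let $h \in B^b$ have digits $z_n$, with $z_n = 0$ for $n < -N$. Suppose that the numbers $a_n = v(z_n)$, for $-N \le n \le 0$, are finite and strictly decreasing. Put
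\[ \rho = a_0 + \sum_{i=-N+1}^0 p^i(a_{i-1} - a_i), \qquad \Phi(y) = d_0(h + [y]p^{-N}). \]
Then $\Phi$ maps $D^\circ(0,a_{-N})$ onto $D^\circ(z_0,\rho)$, and for $y \in D^\circ(0,a_{-N})$
\begin{equation} \label{eq:hit}
v(\Phi(y) - z_0) = \rho + p^{-N}(v(y) - a_{-N}).
\end{equation}
\end{lemma}
\begin{proof}
Let $y \in D^\circ(0,a_{-N})$ be non-zero. Put $a_{-N-1} = v(y)$ and define $e_{N,n}$ by (\ref{eq:e}) for $-N \le n \le 0$. These numbers are strictly decreasing in $n$, and $e_{N,n} > a_n$. Let $z_n'$ be the digits of $h + [y]p^{-N}$. We prove by induction that $v(z_n' - z_n) = e_{N,n}$. For $n = 0$ this is (\ref{eq:hit}).

The case $n = -N$ is clear. For $n > -N$, put $h_j = ([z_j'] - [z_j])p^j$, so that
\[ \nu_n\Big( \sum_{j=-N}^n h_j - [y]p^{-N} \Big) = \infty. \]
For $j < n$, the case of equality in Lemma \ref{lemma:carry} shows that $\nu_n(h_j)$ is the left side of (\ref{eq:propagation}). This equals $e_{N,n}$ for $j = n-1$ and is larger for $j < n-1$. Also $\nu_n([y]p^{-N}) = e_{N,-N} > e_{N,n}$. Hence $\nu_n(h_n) = e_{N,n}$, which completes the induction.

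The $N$-th Witt component of $p^Nh + [y] \in W(F)$ is $\Phi(y)^{p^N}$. Since the addition of Witt vectors is polynomial,
\[ R(y) = (\Phi(y) - z_0)^{p^N} = \sum_{i \ge 1} c_iy^i \]
is a polynomial in $y$. Outside finitely many values of $v(y)$ we have $v(R(y)) = \min_i (v(c_i) + iv(y))$. From (\ref{eq:hit}) and the density of $\Gamma$ we deduce that
\[ \min_i (v(c_i) + i\beta) = p^N\rho + \beta - a_{-N} \]
for all real $\beta \ge a_{-N}$. Thus $v(c_1z_{-N}) = p^N\rho$, and
\[ \frac{R(z_{-N}Y)}{c_1z_{-N}} \in Y + Y^2\cO_F[Y]. \]
By Hensel's lemma this polynomial permutes the maximal ideal of $\cO_F$. So $R$ maps $D^\circ(0,a_{-N})$ onto $D^\circ(0,p^N\rho)$, and it remains to take $p^N$-th roots.
\end{proof}

\begin{notation} \label{notation:g}
Let $(a_n)_{n \le 0}$ be a strictly decreasing sequence in $\Gamma$ with $a_n/|n| \to \infty$ as $n \to -\infty$. We put $r_{-1} = a_0$ and
\[ r_N = e_{N,0} = a_0 + \sum_{k=0}^N p^{-k}(a_{-k-1} - a_{-k}), \qquad N \ge 0. \]
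To a family $(y_n)_{n \le 0}$ with $v(y_n) = a_n$ we attach
\[ g = \sum_{n \le 0}[y_n]p^n \in B, \qquad f = (1+p)g, \qquad f_N = (1+p)\sum_{n=-N}^0 [y_n]p^n. \]
Finally, we put $\xi_{-1} = 0$ and $\xi_N = d_0(f_N)$ for $N \ge 0$.
\end{notation}

\begin{prop} \label{prop:chain}
With this notation the following hold.
\begin{enumerate}
\item $\nu_n(f) = a_n$ for $n \le 0$. In particular $f$ is normalized.
\item $v(\xi_{N+1} - \xi_N) = r_N$ for all $N \ge -1$. Conversely, every sequence $(\xi_N)_{N \ge -1}$ in $F$ with this property and with $\xi_{-1} = 0$ comes from some family $(y_n)$.
\item Every expansion $x$ of $f$ satisfies $x_0 \in \bigcap_{N \ge 0} D(\xi_N,r_N)$.
\end{enumerate}
\end{prop}
\begin{proof}
For $n \le 0$ we have $\nu_n(g) = a_n < a_{n-1} = \nu_n(pg)$, which gives (1). All the partial valuations of $f - f_N$ are at least $a_{-N-1}$. Hence the digits of $f_N$ in $[-N,N]$ form an $N$-approximation of $f$ for the gauge $(\nu_n(f))_{n \in \Z}$, and (3) follows from Proposition \ref{prop:approx}.

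The same estimate shows that $v(d_n(f_N)) = a_n$ for $-N \le n \le 0$. So Lemma \ref{lemma:hit} applies to $h = f_N$, with $\rho = r_{N-1}$. In the formula
\[ f_{N+1} = [y_{-N-1}]p^{-N-1} + \big(f_N + [y_{-N-1}]p^{-N}\big) \]
the second summand has no non-zero digit of index less than $-N$. Therefore $\xi_{N+1} = \Phi(y_{-N-1})$, and (\ref{eq:hit}) gives $v(\xi_{N+1} - \xi_N) = r_N$ for $N \ge 0$. The case $N = -1$ holds because $\xi_0 = y_0$.

Conversely, let $(\xi_N)$ be given and put $y_0 = \xi_0$. Suppose that $y_0, \ldots, y_{-N}$ have been chosen. They determine $f_N$. Since $r_N > r_{N-1}$, Lemma \ref{lemma:hit} provides $y_{-N-1}$ with $\Phi(y_{-N-1}) = \xi_{N+1}$, and (\ref{eq:hit}) forces $v(y_{-N-1}) = a_{-N-1}$.
\end{proof}

\begin{thm} \label{thm:none}
Suppose that $F$ is not spherically complete. Then there is a Teichm\"uller series $g \in B$ such that $(1+p)g$ is regular and has no expansion in any $B_I$.
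\end{thm}
\begin{proof}
Take a chain of balls with empty intersection, and let $s$ be the supremum of their levels. It is not attained, and it is finite because $F$ is complete. For $r < s$, let $D_r$ be the ball of level $r$ which contains the members of the chain of level at least $r$. Then $\bigcap_{r<s}D_r = \emptyset$.

For $N \ge -1$ choose $r_N \in \Gamma$ with
\[ \frac{1}{2N+4} < s - r_N < \frac{1}{2N+3}. \]
Define $a_0 = r_{-1}$ and $a_{-N-1} = a_{-N} + p^N(r_N - r_{N-1})$ for $N \ge 0$. The increments are larger than $p^N/((2N+2)(2N+3))$, so they tend to infinity. Hence $(a_n)$ is as in Notation \ref{notation:g}, and the numbers $r_N$ defined there are the ones just chosen.

For $N \ge -1$, let $\xi_N$ be the sum of a point of $D_{r_{N+1}}$ and an element of valuation $r_N$. Then $\xi_N \in D_{r_N}$ and $v(\xi_{N+1} - \xi_N) = r_N$. After translating the chain we may suppose that $\xi_{-1} = 0$. By Proposition \ref{prop:chain} this sequence comes from a series $g$, the element $(1+p)g$ is regular, and any expansion $x$ of it would satisfy $x_0 \in \bigcap_N D_{r_N} = \emptyset$.
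\end{proof}

\section{Expansions over large fields}

For a non-regular element the orthogonality used in Lemma \ref{lemma:linear} is no longer available. Over a large enough field one can argue by compactness instead.

\begin{defn} \label{defn:large}
In this paper, $F$ is called \emph{large} if it is algebraically closed and spherically complete, $\Gamma = \R$, and the residue field of $F$ is uncountable.
\end{defn}

\begin{exa}
If $\kappa$ is an uncountable algebraically closed field of characteristic $p$, then the field of Hahn series $\kappa((t^\R))$ is large (cf. \cite{Poo}).
\end{exa}

\begin{thm} \label{thm:large}
If $F$ is large, every element of $B_I$ has an expansion.
\end{thm}
\begin{proof}
Let $f \in B_I$. Fix a gauge $(a_n)$ and an $N$-approximation $x^{(N)}$ for every $N$. Let $K \subset F$ be a countable algebraically closed subfield containing all the $x_n^{(N)}$, and let $A = K[X_n^{p^{-\infty}} \mid n \in \Z]$. For $P \in A$ the sequence $v(P(x^{(N)}))$ is bounded below, because $v(x_n^{(N)}) \ge a_n$. Let $v'(P) \in \R \cup \{\infty\}$ be its limit along a fixed non-principal ultrafilter.

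The set $\mathfrak p = \{P \mid v'(P) = \infty\}$ is a prime ideal. On the countable field $\mathrm{Frac}(A/\mathfrak p)$ the map $v'$ induces a real valuation which extends that of $K$. By Proposition \ref{prop:embedding} this valued field embeds in $F$ over $K$. Let $x_n \in F$ be the image of $X_n$. Then $v(P(x)) = v'(P)$ for all $P \in A$.

Fix $N$. A family $z = (z_n)_{|n| \le N}$ is an $N$-approximation if and only if
\[ v(z_n) \ge a_n \quad \text{and} \quad v\big(d_n(T(z) - T(x^{(N)}))\big) \ge a_{-N-1} \qquad \text{for } |n| \le N. \]
By the formulas for the subtraction of Witt vectors, these are finitely many conditions of the form $v(P(z)) \ge \gamma$, with $P \in A$ and $\gamma \in \R$. They hold for the restriction of $x^{(N')}$ whenever $N' \ge N$. Hence they hold for the restriction of $x$. By Proposition \ref{prop:approx} (3), $x$ is an expansion of $f$.
\end{proof}

\section{Applications}

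We first answer the questions recalled in the introduction, and then look at some particular fields and elements.

\subsection{The questions of Fargues and Fontaine}

\begin{thm} \label{thm:main}
Let $F$ be a perfectoid field of characteristic $p$, and let $I \subset (0,\infty)$ be a non-empty interval.
\begin{enumerate}
\item The element $\sum_{k \ge 0}[\varpi^{k^2}]p^{-k}$ has uncountably many expansions in $B_I$. More generally, a regular element $f$ has exactly one expansion if and only if $S(f) = \infty$.
\item Every regular element of $B_I$ has an expansion if and only if $F$ is spherically complete.
\item If $F$ is not spherically complete, the set of Teichm\"uller series in $B_I$ is stable neither under sums nor under products.
\item Suppose that $F$ is algebraically closed, with value group $\R$ and uncountable residue field. Then every element of $B_I$ has an expansion if and only if $F$ is spherically complete.
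\end{enumerate}
\end{thm}
\begin{proof}
The element in (1) has $\nu_n = n^2v(\varpi)$ for $n \le 0$, so it is normalized and $S$ is finite on it. Thus (1) follows from Theorem \ref{thm:divergent} and Theorem \ref{thm:regular} (1).

If $F$ is spherically complete, a regular element $f$ has an expansion by Theorem \ref{thm:divergent} when $S(f) = \infty$, and by Theorem \ref{thm:regular} (2) otherwise. The converse is Theorem \ref{thm:none}. This proves (2).

For (3), take $g$ as in Theorem \ref{thm:none}. Then $g$, $pg$ and $1+p$ are Teichm\"uller series, while $g + pg = (1+p)g$ is not. Finally, (4) follows from Theorems \ref{thm:none} and \ref{thm:large}.
\end{proof}

\subsection{The tilt of $\C_p$}

We identify $\C_p^\flat$ with the completed algebraic closure of $\F_p((t))$, normalized by $v(t) = 1$. Over this field the counterexample can be written down.

\begin{thm} \label{thm:explicit}
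Let $F = \C_p^\flat$ and $\alpha_k = k + p\binom{k}{2} + p\lceil\sqrt{k}\,\rceil$. Then the element
\[ (1+p)\sum_{k \ge 0}\frac{[t^{\alpha_k}]}{p^k} \in B \]
has no expansion.
\end{thm}
\begin{proof}
We use Notation \ref{notation:g} with $a_{-k} = \alpha_k$ and $y_{-k} = t^{\alpha_k}$. Let $\chi(k)$ be $1$ if $k$ is a square and $0$ otherwise. Then
\[ r_N = \sum_{k=0}^N p^{-k}(1 + pk + p\chi(k)). \]
So $r_N \notin p^{1-N}\Z$. The limit $s$ of the $r_N$ is irrational, since it differs from $p\sum_{j \ge 0}p^{-j^2}$ by a rational number. By Proposition \ref{prop:chain} it is enough to show that $D = \bigcap_N D(\xi_N,r_N)$ is empty.

Let $K \subset F$ be the completed perfection of $\F_p((t))$. Its elements are the series over $\F_p$ with exponents in $\Z[\frac1p]$ which have only finitely many terms below any given bound. For $N \ge 1$ we have
\[ f_N \in [y_{-N}]p^{-N} + p^{1-N}W(\F_p[t]), \]
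and so $\xi_N \in \F_p[t^{p^{1-N}}]$. Thus the monomial $t^{r_N}$ does not occur in $\xi_N$. Since $v(\xi_{N+1} - \xi_N) = r_N$, it occurs in $\xi_{N+1}$, and hence in every element of $K \cap D(\xi_{N+1},r_{N+1})$. The $r_N$ are bounded, so $K \cap D = \emptyset$.

We finish with a trace argument familiar from the Ax-Sen-Tate theorem (cf. \cite{Ax}). Suppose that $D$ is not empty. Then it is a ball of level $s$, so it contains an element $z$ algebraic over $K$. Let $\iota$ run through the $K$-embeddings of $K(z)$ in $F$. They are isometries and fix the $\xi_N$, so $v(\iota z - z) \ge s$. The inequality is strict because $s \notin \Gamma = \Q$.

The extension $K(z)/K$ is separable, so some $\beta \in K(z)$ has trace $1$. Both fields are perfect, and $\beta^{p^{-i}}$ also has trace $1$. We may therefore suppose that $v(\beta)$ is as close to $0$ as we wish. Then
\[ \mathrm{Tr}(z\beta) - z = \sum_\iota (\iota z - z)\,\iota\beta \]
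has valuation at least $s$. This gives $\mathrm{Tr}(z\beta) \in K \cap D$, a contradiction.
\end{proof}

By Theorem \ref{thm:main} (1), the hypothesis of Theorem \ref{thm:divergent} is sharp for uniqueness. Over $\C_p^\flat$ it is also sharp for existence.

\begin{prop} \label{prop:sharp}
Suppose that $F$ has a countable dense subset. Let $(a_n)_{n \le 0}$ be as in Notation \ref{notation:g}, with $\sum_{n \le 0}p^na_n < \infty$. Then there is an element $f \in B$ without expansion such that $\nu_n(f) = a_n$ for all $n \le 0$.
\end{prop}
\begin{proof}
We follow the usual proof that such a field is not spherically complete. Let $(c_N)_{N \ge 0}$ be dense in $F$, and put $\xi_{-1} = 0$. Since $\Gamma$ is dense, the set of $\xi$ with $v(\xi - \xi_{N-1}) = r_{N-1}$ contains two disjoint balls of level $r_N$. So we can choose $\xi_N$ in this set with $c_N \notin D(\xi_N,r_N)$.

The $r_N$ are bounded by (\ref{eq:abel}), so $\bigcap_N D(\xi_N,r_N)$ is open. It contains no $c_N$, hence it is empty. Proposition \ref{prop:chain} gives the required $f$.
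\end{proof}

\subsection{Eigenspaces of Frobenius}

The Frobenius $\varphi$ of $B$ is the continuous automorphism with $\varphi([x]) = [x^p]$. It satisfies $\nu_n(\varphi(f)) = p\nu_n(f)$. The positive half of the next corollary is known from the theory of bivectors (cf. \cite{FF}). The new half says that its range cannot be enlarged.

\begin{cor}
Let $d, h \ge 1$. Every element of $B^{\varphi^h = p^d}$ has exactly one expansion if and only if $d \le h$.
\end{cor}
\begin{proof}
Let $f \ne 0$ satisfy $\varphi^h(f) = p^df$. Then $\nu_{n-d}(f) = p^h\nu_n(f)$. By Proposition \ref{prop:partial} all the $\nu_n(f)$ are finite and positive, and
\[ S(f) = \sum_{k \ge 0}p^{k(h-d)}\sum_{-d < n \le 0}p^n\nu_n(f). \]
This is infinite exactly when $d \le h$, and in that case Theorem \ref{thm:divergent} applies.

If $d > h$, choose $z_0, \ldots, z_{d-1} \in F^\times$ with
\[ v(z_0) > \cdots > v(z_{d-1}) > p^{-h}v(z_0) > 0. \]
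Then $\sum_{k \in \Z}\sum_{i=0}^{d-1}[z_i^{p^{-kh}}]p^{kd+i}$ is a normalized element of $B^{\varphi^h = p^d}$. By Theorem \ref{thm:regular} it has uncountably many expansions.
\end{proof}

\subsection{A remark on generic elements}

From the point of view of Baire category, the counterexamples are exceptional.

\begin{prop}
The elements with exactly one expansion contain a dense $G_\delta$ subset of $B_I$. In particular, every element of $B_I$ is the sum of two Teichm\"uller series.
\end{prop}
\begin{proof}
The set $U = \{f \mid S(f) = \infty\}$ is the locus where the continuous functions $\sum_{n=-N}^0 p^n\max(\nu_n,0)$, with values in $[0,\infty]$, have infinite supremum. So it is a $G_\delta$. It is dense because it contains $B^b$, and Theorem \ref{thm:divergent} applies to its elements. By Baire's theorem $U \cap (f - U) \ne \emptyset$ for every $f \in B_I$.
\end{proof}

\appendix

\section{Two extension theorems}

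The results of this appendix are classical. The first is the non-Archimedean Hahn-Banach theorem. A \emph{valuation} on an $F$-vector space is the additive form of an ultrametric norm.

\begin{prop} \label{prop:HB}
Let $(V,v_V)$ be a valued $F$-vector space, and let $\psi$ be a linear form on a subspace $V_0$ such that $v(\psi(u)) \ge v_V(u)$.
\begin{enumerate}
\item If $F$ is spherically complete, then $\psi$ extends to $V$ with the same bound.
\item If $V$ has a dense subspace of countable dimension, then for every $\epsilon > 0$ the form $\psi$ extends to $V$ with $v(\psi(u)) \ge v_V(u) - \epsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is Ingleton's theorem \cite{Ing}. Part (2) can be found in Chapter 3 of \cite{Roo}, and we recall the argument. By continuity we may suppose that $V_0$ is closed. Let $b \notin V_0$ and $\epsilon' > 0$. After translating $b$ by a vector of $V_0$, we have $v_V(b) \ge v_V(b+u) - \epsilon'$ for all $u \in V_0$. Then also $v_V(u) \ge v_V(b+u) - \epsilon'$. So putting $\psi(b) = 0$ extends $\psi$ with a loss of at most $\epsilon'$. Repeat this for a sequence of vectors with dense span, with losses of sum at most $\epsilon$, and extend by continuity.
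\end{proof}

The second is a variant of Kaplansky's embedding theorem \cite{Kap}.

\begin{prop} \label{prop:embedding}
Suppose that $F$ is large. Let $K \subset F$ be a countable algebraically closed subfield, and let $K'$ be a countable extension of $K$ with a real valuation $v$ extending that of $K$. Then there is a $K$-embedding $K' \to F$ which preserves the valuation.
\end{prop}
\begin{proof}
We may suppose that $K'$ is algebraically closed. The extensions of a valuation to an algebraic closure are conjugate. So a valued embedding of a field in $F$ extends to a valued embedding of its algebraic closure. By induction along a transcendence basis, it is therefore enough to embed $K(\theta)$, with $\theta$ transcendental over $K$. Polynomials over $K$ split into linear factors, so we only need $y \in F$ with $v(y - c) = v(\theta - c)$ for all $c \in K$.

The balls $D(c,v(\theta - c))$, for $c \in K$, form a chain. Let $D$ be their intersection, which is not empty, and let $s = \sup_c v(\theta - c)$. If $s = \infty$, take $y \in D$. Otherwise $D$ is a ball of level $s \in \Gamma$. It is the disjoint union of uncountably many sets $D^\circ(y,s)$, and we choose $y \in D$ such that $D^\circ(y,s)$ does not meet $K$.

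Let $c \in K$. If $v(\theta - c) = s$, then $v(y - c) = s$ by the choice of $y$. Otherwise pick $c' \in K$ with $v(\theta - c') > v(\theta - c)$. Then $v(c' - c) = v(\theta - c) < v(y - c')$, and again $v(y - c) = v(\theta - c)$.
\end{proof}

\end{document}
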